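# Logarithmic suppression of the quasi-condensate of trapped hard-core bosons on an incommensurate optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the largest natural-orbital occupation $\lambda_1$ grows with the particle number $N$ for hard-core bosons on a one-dimensional incommensurate lattice in a harmonic trap. Below the localization threshold the usual $\sqrt N$ law fails, however weak the incommensurate potential, because the dense spectral gaps cut the cloud into mutually incoherent fragments. For typical parameters we prove that $\lambda_1$ is of order $\sqrt N(\ln N)^{-1/4}$ if the center of the trap is compressible, and of order $\sqrt N(\ln N)^{-1/2}$ if it lies on a density plateau. The upper and lower bounds differ only by a factor $(\ln\ln N)^{1/2}$. Above the threshold $\lambda_1$ is at most a power of $\ln N$.

## I. Introduction

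Bichromatic optical lattices have turned the Aubry–André model [1] into a laboratory system, in which localized matter waves [2] and signs of a Bose glass [3] have been seen. The limit of infinite repulsion is also within experimental reach [4], and it is solvable by the Bose–Fermi mapping [5]. Its coherence is measured by the largest eigenvalue $\lambda_1$ of the one-particle density matrix. This eigenvalue grows as $\sqrt N$ on a ring [6], in a harmonic trap [7] and, numerically, on a trapped periodic lattice [8].

Cai, Chen and Wang [9] added an incommensurate potential of strength $V_I$ to the trapped lattice. From computations with several hundred bosons they inferred a superfluid-to-Bose-glass transition at $V_I=2$. Below the transition they found plateaus in the density, on which correlations decay exponentially. Such plateaus are understood as spectral gaps crossed by the local chemical potential [10,11]. Later numerical work found $\lambda_1\sim\sqrt N$ when the Fermi level lies among extended states, $\lambda_1\sim1$ among localized states, and intermediate powers at criticality [12,13]. Seiringer and Warzel [14] proved exponential decay of correlations under a localization hypothesis. To our knowledge, the growth of $\lambda_1$ with both the trap and the incommensurate potential present has not been determined.

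In this paper we determine it, and find that it is not $\sqrt N$. The mechanism can be described heuristically. The gap with label $n$ has a width $\Delta$ that is exponentially small in $|n|$. In a cloud of radius $R$ it produces a plateau of length about $\Delta R$, which blocks coherence if it is longer than $1/\Delta$. This is Zener's criterion, and it selects the labels $|n|\lesssim\ln R$. These gaps are about $1/\ln R$ apart in energy. The fragments between them therefore have length $R/\sqrt{\ln R}$ at the center of the trap and $R/\ln R$ elsewhere, and each carries its own quasi-condensate. We prove both the loss of coherence between fragments and its survival inside one.

The paper is organized as follows. Section II gives the model, the theorem and some exact relations. Sections III and IV prove the upper and lower bounds for $V_I<2$. Section V treats $V_I>2$, and Section VI is a summary.

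## II. Model and method

### A. The model and the result

We take the hopping as the unit of energy and write the trap strength as $R^{-2}$:
$$
H=-\sum_x(\hat b_x^\dagger \hat b_{x+1}+{\rm H.c.})+\sum_x\Big[V_I\cos2\pi\theta_x+\frac{(x-x_0)^2}{R^2}\Big]\hat n_x,\qquad \theta_x=\theta_0+\alpha x .
$$
The chain is open, with sites $|x-x_0|\le L_0R$ and $L_0$ fixed. The irrational number $\alpha$ has bounded continued-fraction coefficients, as does the value $(\sqrt5-1)/2$ used in [9].

Let $h$ be the one-particle matrix of the Jordan–Wigner fermions. Let $h_0$ be the same operator on $\mathbb Z$ without the trap, with spectrum $\Sigma$ and integrated density of states $\mathcal N$. We consider the ground state at chemical potential $\mu$, with $\min\Sigma<\mu<\min\Sigma+L_0^2$, so that the cloud stays away from the walls. We assume $d={\rm dist}(\mu,{\rm spec}\,h)>0$. The min–max principle on a central box gives $N\asymp R$.

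The local chemical potential is $E_x=\mu-(x-x_0)^2/R^2$. The density matrix $\rho_{xy}=\langle\hat b_x^\dagger\hat b_y\rangle$ has nonnegative entries. Constants $c,C$ never depend on $R$, $\theta_0$ or $x_0$.

**Theorem.** *Let $R$ be large. For $0<V_I<2$ put*
$$
\kappa=\tfrac14\ \text{ if }\mu\in\Sigma,\qquad \kappa=\tfrac12\ \text{ if }\mu\notin\Sigma,\qquad \ell_R=R(\ln R)^{-2\kappa}.
$$

*(a) If $0<V_I<2$ and $d\ge(R\ln^2R)^{-1}$, then $\rho_{xy}\le e^{-c\sqrt R}$ for $|x-y|\ge C\ell_R$, and*
$$\lambda_1\le C\sqrt N\,(\ln N)^{-\kappa}(\ln\ln N)^{1/2}.$$

*(b) If $0<V_I<2$, then for every $\mu\notin\Sigma$ and almost every $\mu\in\Sigma$ there are two blocks, of length and separation $\asymp\ell_R$, such that $\rho_{xy}\ge c\,\ell_R^{-1/2}$ for at least half of the pairs with one site in each. Hence*
$$\lambda_1\ge c\sqrt N\,(\ln N)^{-\kappa}.$$

*(c) If $V_I>2$ and $\mu$ is at distance at least $R^{-4}$ from the spectrum of every restriction of $h$ to an interval, then $\lambda_1\le C(\ln N)^8$.*

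Since $h$ has $O(R)$ eigenvalues, the conditions in (a) and (c) exclude sets of $\mu$ of measure $O(\ln^{-2}R)$ and $O(R^{-1})$. Both bounds are integrable against $dR/R$. By Fubini's theorem, for almost every $\mu$ the conditions hold for all $R$ outside a set of finite logarithmic measure. Outside that set,
$$
\lambda_1=\sqrt N\,(\ln N)^{-\kappa+o(1)}\quad(0<V_I<2),\qquad \lambda_1=N^{o(1)}\quad(V_I>2).
$$

We use four known facts about $h_0$. The first three concern $0<V_I<2$.

- **(F1)** The bounded gaps $G_n$ of $\Sigma$ are labeled by $n\in\mathbb Z\setminus\{0\}$, with $\mathcal N=n\alpha \bmod 1$ on $G_n$. They satisfy $ce^{-C|n|}\le|G_n|\le Ce^{-c|n|}$ ([15], Theorem 1.1).
- **(F2)** $\mathcal N$ is absolutely continuous [16], and $\mathcal N'\ge1/2\pi$ almost everywhere on $\Sigma$ [17].
- **(F3)** For almost every $E_0\in\Sigma$, the equation $h_0u=E_0u$ has for every phase a Bloch solution $u_x=e^{ik_0x}U(\theta_x)$ that is linearly independent of $\bar u$. Here $U$ is analytic and 1-periodic, and $k_0/\pi\in\pm\mathcal N(E_0)+\mathbb Z+\alpha\mathbb Z$ [16,18].
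- **(F4)** For $V_I>2$, $\mathcal N$ is $\frac12$-Hölder continuous [16], and $\int\ln|E-\zeta|\,d\mathcal N(E)\ge\ln(V_I/2)$ for all complex $\zeta$ [1,19].

### B. Exact relations

The rest of this section holds for any potential. With $g(\omega)=(h-\mu-i\omega)^{-1}$, the Fermi projection is
$$
P=\frac12-\frac1\pi\int_0^\infty{\rm Re}\,g(\omega)\,d\omega. \tag{1}
$$
We write $\chi_S$ for the projection on a set of sites $S$, $P_S$ for the restriction of $P$ to $S$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

Fix sites $a<b$, let $S=(a,b)$, and let $N_S$ count the particles in $S$. For complex $z$ put $\gamma=1-z$, $K=1-\gamma P$ and
$$
D(z)=\det K_S,\qquad F_{ab}(z)=\langle\delta_a,(1-\gamma P\chi_SP)^{-1}P\delta_b\rangle .
$$
Wick's theorem gives Lenard's formula [6],
$$
Q(y):=\langle\hat b_a^\dagger y^{N_S}\hat b_b\rangle=D(-y)F_{ab}(-y),\qquad \rho_{ab}=Q(1). \tag{2}
$$
The Schur complement $M$ of $K_S$ in $K_{[a,b]}$ is a $2\times2$ matrix with $M_{ab}=-\gamma F_{ab}$.

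**Lemma 1.** *All zeros of $Q$ lie in $(-\infty,0]$.*

*Proof.* The states obtained by applying $\hat b_a$ and $\hat b_b$ to the ground state are Slater determinants with nonnegative amplitudes. Thus $Q(y)=\sum_X\Delta_X(W)\Delta_X(W')\,y^{|X\cap S|}$, where $W$ and $W'$ have $n=N-1$ rows and nonnegative maximal minors $\Delta_X$.

A cyclic shift of the columns, with the appropriate sign, preserves nonnegativity and makes $S$ an initial segment. We can also arrange $|S|=n$ without changing $Q$, by adding zero columns to $S$ or by appending an identity block outside $S$. Multiplying on the right by the totally positive matrix $e^{-(i-j)^2/\epsilon}$ makes all maximal minors positive, and $\epsilon\to0$ is taken at the end.

Normalize the block $S$ to the identity. The minors with $|X\cap S|=n-j$ are then the $j\times j$ minors of totally positive matrices $Z$ and $Z'$ ([20], Sec. 3). By the Cauchy–Binet formula, $Q(y)\propto\det(y+ZZ'^{\,T})$. The product $ZZ'^{\,T}$ is totally nonnegative, so its eigenvalues are real and nonnegative [21]. Hurwitz's theorem completes the proof. ∎

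The next lemma reduces the study of $\rho_{ab}$ to values of $z$ where $K$ is well conditioned. Put
$$
m_{ab}=\int_{\mathbb R} F_{ab}(e^s)^2e^{-6|s|}\,ds,\qquad \mathcal V={\rm tr}(P_S-P_S^2).
$$

**Lemma 2.** *(i) $\rho_{ab}\le Cm_{ab}^{1/4}$, with an absolute constant.*

*(ii) Suppose that for some $r\ge1$, $A\geq1$ and $0<\vartheta_0<\pi$,*
$$
m_{ab}\le Ar^{-2},\qquad \mathcal V\le\pi^{-2}\ln r+A,\qquad |F_{ab}(e^{i\vartheta_0})|\ge A^{-1}r^{-1+\vartheta_0/\pi}.
$$
*Then $\rho_{ab}\ge c(A,\vartheta_0)\,r^{-1/2}$.*

*Proof.* Let $p_j$ be the nonzero eigenvalues of $P_S$ and $\xi_j=(1-p_j)/p_j$. By (2) and Lemma 1,
$$
F_{ab}(z)=\rho_{ab}\prod_j\frac{\zeta_j-z}{\zeta_j+1}\prod_j\frac{1+\xi_j}{z+\xi_j},\qquad\zeta_j\ge0 .
$$
Put $f(s,\vartheta)=\ln|F_{ab}(e^{s+i\vartheta})|$. On the line $\vartheta=\pi/2$ we have
$$
\ln\rho_{ab}=\frac1\pi\int f\,{\rm sech}\,s\;ds, \tag{3}
$$
$$
\ln\rho_{ab}+2\mathcal V=\frac1\pi\int\big(2f\,{\rm sech}^3s+\partial_\vartheta f\,{\rm sech}^2s\big)\,ds. \tag{4}
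$$
Equation (3) is Poisson's formula applied to each factor.

For (4), use $2\,{\rm sech}^3={\rm sech}-{\rm sech}''$ and integrate by parts. A pole at $-e^{s_0}$ contributes $\frac12{\rm sech}^2(s-s_0)$ to $-\partial_s^2f$ and $\frac12{\rm sech}(s-s_0)$ to $\partial_\vartheta f$. A zero at $e^{s_0}$ does the same with the first sign reversed. Moreover
$$
\frac1{2\pi}\int{\rm sech}^2(s-s_0)\,{\rm sech}\,s\;ds=\frac14{\rm sech}^2\frac{s_0}2 .
$$
So a zero contributes nothing beyond (3), and a pole contributes $2p_j(1-p_j)$. This proves (4).

Now let $r>0$ satisfy $m_{ab}\le Ar^{-2}$, and put $\tilde f=f+(1-\vartheta/\pi)\ln r$. In the upper half plane, $\tilde f$ is the Poisson integral of its boundary values, which are $\ln(r|F_{ab}|)$ for $z>0$ and $\ln|F_{ab}|$ for $z<0$. We claim that the Poisson integral of their positive part, evaluated at $ie^s$, is at most $C(1+|s|)$.

For $z=e^{s'}$ this follows from $\ln^+(r|F_{ab}|)\le r^2F_{ab}^2e^{-6|s'|}+3|s'|$. For $z<0$ we use Kolmogorov's argument. Write $F_{ab}=F_+-F_-$, where
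$$F_\pm=\tfrac14\langle v_\pm,(1-\gamma P\chi_SP)^{-1}v_\pm\rangle,\qquad v_\pm=P(\delta_a\pm\delta_b).$$
These functions take values in the closed lower half plane, so $|F_\pm|^{1/2}$ has the harmonic majorant $\sqrt2\,{\rm Re}(iF_\pm)^{1/2}$. Since $|F_\pm(ie^s)|\le e^{|s|}$, Jensen's inequality proves the claim.

Taking $r=m_{ab}^{-1/2}$ and using (3) gives (i).

In case (ii), $\tilde f$ is also bounded below at $e^{i\vartheta_0}$. Hence the absolute value of the boundary data has a bounded Poisson integral at $i$. The Poisson kernel at $ie^s$ and its $\vartheta$-derivative are at most $Ce^{|s|}$ times the kernel at $i$. Therefore $|\tilde f|+|\partial_\vartheta\tilde f|\le Ce^{|s|}$ on $\vartheta=\pi/2$. Equation (4) now gives
$$\ln\rho_{ab}+2\mathcal V=\Big(-\frac12+\frac2{\pi^2}\Big)\ln r+O(1),$$
and (ii) follows. ∎

**Lemma 3.** *Let $I,G,J$ be consecutive intervals with union $\Lambda$. If $\eta$ equals 1 on $I$ and 0 on $J$, then $\sum_{a\in I,\,b\in J}m_{ab}\le2\|[\eta,P_\Lambda]\|_2^2$.*

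*Proof.* For $z=e^s$ the spectrum of $K_\Lambda$ lies between $z_-=\min(1,z)$ and $z_+=\max(1,z)$. Write $D_X=\det K_X$. Then
$$
\gamma^2F_{ab}^2\le-z_+^2\ln\Big(1-\frac{M_{ab}^2}{M_{aa}M_{bb}}\Big)=z_+^2\ln\frac{D_{[a,b)}D_{(a,b]}}{D_{[a,b]}D_{(a,b)}} .
$$
Summed over $a$ and $b$, the logarithms telescope to $\ln(D_{I\cup G}D_{G\cup J}/D_\Lambda D_G)$. By Jacobi's identity this equals $-\ln\det(1-YY^T)$, where $\Gamma=K_\Lambda^{-1}$ and $Y=\Gamma_{II}^{-1/2}\Gamma_{IJ}\Gamma_{JJ}^{-1/2}$.

Here $1-YY^T\ge z_-/z_+$ and $\|Y\|_2\le z_+\|\Gamma_{IJ}\|_2$. Also $\Gamma_{IJ}$ is a block of $[\eta,\Gamma]=\gamma\Gamma[\eta,P_\Lambda]\Gamma$. Altogether $\sum F_{ab}^2\le e^{5|s|}\|[\eta,P_\Lambda]\|_2^2$, and we integrate over $s$. ∎

The last relation is close to the determinant bounds of [14].

**Lemma 4.** $\rho_{ab}\le\sqrt2\,\|\chi_{\le a}P\chi_{\ge b}\|$.

*Proof.* At $z=-1$ the matrix $K$ is orthogonal, and $2\rho_{ab}$ is the absolute value of its minor with rows $[a,b)$ and columns $(a,b]$. This is at most the smallest singular value of that block.

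Put $\epsilon=\|\chi_{\ge b}K\chi_{\le a}\|$. By counting dimensions, there is a unit vector $v$ supported on $x\le a$ such that $Kv$ vanishes on $x<a$. The vector $w=\chi_{[a,b)}Kv$ satisfies $\|w\|^2\ge1-\epsilon^2$. Since $Kw=v-K\chi_{\ge b}Kv$, we have $\|\chi_{(a,b]}Kw\|\le\epsilon$. Thus $2\rho_{ab}\le\min(1,\epsilon/\sqrt{1-\epsilon^2})\le\sqrt2\,\epsilon$. ∎

## III. Loss of coherence between fragments

We first locate the plateaus. Choose $n_0=c\ln R$ so that, by (F1), every gap with $|n|\le n_0$ is longer than $2R^{-1/4}$. Consider an interval in $[\min\Sigma,\max\Sigma]$ that meets none of these gaps. The points $n\alpha$ with $0<|n|\le n_0$ are $C/n_0$-dense modulo 1, so $\mathcal N$ increases by at most $C/n_0$ on this interval. By (F2) its intersection with $\Sigma$ has measure at most $C/n_0$. By (F1) the remaining gaps have total length at most $Ce^{-cn_0}$. It follows that every energy interval of length $C/\ln R$ contains a point $E_*$ with ${\rm dist}(E_*,\Sigma)\ge R^{-1/4}$.

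Now take any $C\ell_R$ consecutive sites. If $\mu\in\Sigma$, then $E_x$ varies over them by at least $(C\ell_R/2R)^2$, a large multiple of $1/\ln R$. If $\mu\notin\Sigma$, there are two possibilities. Either the sites lie in a central region where $E_x$ keeps a fixed distance from $\Sigma$, or the slope of $E_x$ is at least $c/R$ and the variation is again a large multiple of $1/\ln R$. Since $|E_{x+1}-E_x|\le C/R$, in every case the sites contain an interval $W$ of length $cR^{3/4}$ on which $|E_x-E_*|\le\frac12R^{-1/4}$ for some such $E_*$.

On $W$, the matrix $h-\mu$ agrees with an operator on $\mathbb Z$ whose spectrum is at distance at least $\frac12R^{-1/4}$ from zero. By the Combes–Thomas estimate [22], the resolvent of that operator at $i\omega$ decays at a rate $cR^{-1/4}$. Let $j$ be the midpoint of $W$. The resolvent identity gives $\|\chi_{W^c}\,g\,\delta_j\|\le e^{-c\sqrt R}\|g\|$, and likewise for $j+1$. If $W\subset(a,b)$, then
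$$
\|\chi_{\le a}\,g\,\chi_{\ge b}\|=\|\chi_{\le a}\,g[h,\chi_{\le j}]g\,\chi_{\ge b}\|\le\frac{2e^{-c\sqrt R}}{\omega^2+d^2}.
$$
Equation (1) and Lemma 4 now give the first statement of Theorem (a).

For shorter distances, let $\eta=r^{-1}\sum_j\chi_{\le j}$, summed over $r$ consecutive values of $j$. We claim that
$$
\|[\eta,g]\|_2\le C\min\big\{(\omega^2+d^2)^{-1/2},\ r^{-1/2}\omega^{-3/2}\big\}. \tag{5}
$$
The first bound holds because $\chi_{\le j}\,g\,\chi_{>j}$ has rank one. For $\omega\ge1$, the second follows from $[\eta,g]=g[h,\eta]g$. For $\omega\le1$, conjugating $g$ by $e^{\omega x/8}$ leaves its norm below $2/\omega$. The rank-one property then gives $\sum_{x\le j<y}e^{\omega(y-x)/4}|g_{xy}|^2\le4\omega^{-2}$. By the Cauchy–Schwarz inequality,
$$
\|[\eta,g]\|_2^2\le\frac2{r^2}\sum_j\sum_{x\le j<y}(y-x)|g_{xy}|^2\le\frac C{r\omega^3},
$$
which proves (5). Integrating (5) gives $\|[\eta,P]\|_2\le C[1+\ln^+(1/rd)]$.

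Let $I$ and $J$ be blocks of $r$ sites with at least $r$ sites between them. Lemmas 2(i) and 3 give
$$
\|\rho_{I\times J}\|\le\sqrt r\,\Big(\sum_{I\times J}\rho_{ab}^4\Big)^{1/4}\le C\sqrt r\,\big[1+\ln^+(1/rd)\big]^{1/2}.
$$
The pairs with $2r\le|x-y|<4r$ are covered by such products, each block occurring at most six times. As $\rho$ has nonnegative entries, this part of $\rho$ obeys the same bound. We sum over $r=1,2,4,\dots$ up to $C\ell_R$, and note that $1/(\ell_Rd)\le\ln^3R$. The result is $\lambda_1\le C\sqrt{\ell_R\ln\ln R}$, which completes the proof of Theorem (a).

## IV. Coherence inside a fragment

We first give a local criterion for quasi-condensation, which assumes nothing about the potential outside one interval. We then verify it in the trap.

### A. A criterion

**Proposition.** *Suppose that on the sites $|x|\le\ell$ the equation $hu=\mu u$ has a solution with*
$$
{\rm Im}(\bar u_xu_{x+1})=\tfrac12,\qquad|u_x|\le A,\qquad\Big|\sum_{x=x_1}^{x_2}u_x^2\Big|\le A\quad\text{for all }x_1\le x_2. \tag{6}
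$$
*There are $\epsilon,c>0$, depending only on $A$, with the following property. For large $\ell$ and $r=\lfloor\epsilon\ell\rfloor$, at least half of the pairs $a\in[-2r,-r)$, $b\in[0,r)$ satisfy $\rho_{ab}\ge cr^{-1/2}$.*

*Proof.* Condition (6) implies $|u_x|\ge1/2A$. Define the travel time by $t_0=0$ and $t_x-t_{x-1}=|u_x|^2$, and write $u^+=u$, $u^-=\bar u$. We verify the three hypotheses of Lemma 2(ii).

*Step 1: a reference chain.* The ratio $u_{x+1}/u_x$ lies in a compact subset of the upper half plane. A bounded choice of the potential on three further sites brings it to $i$, after which we set the potential equal to $\mu$. Doing this at both ends gives a chain $\tilde h$ on $\mathbb Z$ for which (6) holds everywhere, with a larger $A$. Let $\tilde g$ and $\tilde P$ be its resolvent and Fermi projection.

Write a solution at energy $\mu+i\omega$ as $(\psi_x,\psi_{x+1})=p_x(u_x,u_{x+1})+q_x(\bar u_x,\bar u_{x+1})$. Then
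$$
p_x-p_{x-1}=-\omega(|u_x|^2p_{x-1}+\bar u_x^2q_{x-1}),\qquad q_x-q_{x-1}=\omega(u_x^2p_{x-1}+|u_x|^2q_{x-1}).
$$
Let $s_x$ be the bounded partial sums of $u_x^2$. In the variables $p+\omega\bar sq$ and $q-\omega sp$, one step is the matrix
$${\rm diag}(e^{-\omega|u_x|^2},e^{\omega|u_x|^2})+O(\omega^2).$$
For $\omega\le\omega_0$, with $\omega_0$ small, the cones of aperture $C\omega$ around the two axes are invariant, one in each direction of $x$. They contain the two decaying solutions. Dividing the product of these solutions by their Wronskian gives, for $x\le y$,
$$
\tilde g_{xy}=i\bar u_xu_y\,e^{-\omega(t_y-t_x)}+O(\omega e^{-c\omega(y-x)}). \tag{7}
$$
For $\omega\ge\omega_0$, the Combes–Thomas estimate gives ${\rm Re}\,\tilde g_{xy}=O(\omega^{-2}e^{-c|x-y|})$. By (1),
$$
\tilde P_{xy}=\frac{{\rm Im}(\bar u_xu_y)}{\pi(t_y-t_x)}+O(|x-y|^{-2}). \tag{8}
$$
Since $\tilde g(\pm\omega)u=\pm iu/\omega$, we have $({\rm Re}\,\tilde g)u=0$. Subtracting this identity inside the integral (1) gives, for finitely supported $f$,
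$$
(\tilde Puf)_x=\frac{u_xf_x}2+\sum_{y\ne x}\frac{\bar u_xu_y^2-u_x|u_y|^2}{2\pi i}\,\frac{f_y-f_x}{t_y-t_x}+O\Big(\sum_{y\neq x}\frac{|f_y-f_x|}{|x-y|^2}\Big). \tag{9}
$$
The first sum is defined with a factor $e^{-\omega|t_y-t_x|}$ in the limit $\omega\to0$.

*Step 2: the influence of the rest of the system.* We show that for $|x|,|y|\le c\ell$,
$$
\mathcal E_{xy}:=P_{xy}-\tilde P_{xy}=\sum_{\sigma,\sigma'=\pm}u_x^\sigma u_y^{\sigma'}e_{\sigma\sigma'}(t_x,t_y)+O(\ell^{-2}), \tag{10}
$$
where $e_{\sigma\sigma'}(t,t')$ is holomorphic and $O(1/\ell)$ for $|t|,|t'|\le c'\ell$.

Let $\eta$ equal 1 on $|x|\le\ell/2$, vanish for $|x|\geq\ell-1$, and have slope $O(1/\ell)$. Then
$$\Delta_{xy}:=g_{xy}-\tilde g_{xy}=(\tilde g[\tilde h,\eta]g)_{xy}.$$
The range $\omega\ge\omega_0$ therefore contributes $O(e^{-c\ell})$ to $\mathcal E$. For $\omega\le\omega_0$, Eq. (7) and $\|g\delta_y\|^2={\rm Im}\,g_{yy}/\omega$ give
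$$|\Delta_{xy}|\le C(\omega\ell)^{-1}e^{-c\omega\ell}|g_{yy}|^{1/2}.$$
For $\omega\ge\omega_1:=1/\ell$, the case $x=y$ shows that $|g_{yy}|\le C$. Hence $|\Delta_{xy}|\le Ce^{-c\omega\ell}$ in that range.

For $\omega\le\omega_1$, consider any function $m(\omega)=\int d\nu(E)/(E-i\omega)$ with $\nu\ge0$. Comparing integrands shows that
$$
|m(\omega)-m(\omega_1)|\le\frac{\omega_1}\omega{\rm Im}\,m(\omega_1),\qquad\Big|\int_0^{\omega_1}{\rm Re}\,m\,d\omega\Big|\le C\omega_1|m(\omega_1)| .
$$
By polarization, $\omega|\Delta_{ij}|$ and $|\int_0^{\omega_1}{\rm Re}\,\Delta_{ij}\,d\omega|$ are then $O(1/\ell)$ for $i,j\in\{0,1\}$.

In each index, $\Delta$ solves the homogeneous equation. Thus $\Delta_{xy}=\sum_{i,j}\phi_i(x)\Delta_{ij}\phi_j(y)$, where $\phi_0,\phi_1$ are the fundamental solutions. By Step 1,
$$\phi_i(x)=\sum_\sigma c_{i\sigma}u_x^\sigma e^{-\sigma\omega t_x}+O(\omega e^{C\omega|x|}),$$
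with $c_{i\sigma}$ independent of $\omega$. We insert this in (1). For $\omega\le\omega_1$ we split off the real value of $\phi_i(x)\phi_j(y)$ at $\omega=0$; the rest is $O(\omega\ell)$, also for complex $t,t'$. This gives (10).

*Step 3: the first two hypotheses.* By (8) and (10), $|P_{xy}|\le C/(1+|x-y|)$ for $|x|,|y|\le2r$. Lemma 3, with a linear ramp, bounds the sum of $m_{ab}$ over the two blocks by a constant. Hence $m_{ab}\le Cr^{-2}$ for at least half of the pairs.

The Taylor series of $e_{\sigma\sigma'}$ shows that $\mathcal E_S$ has bounded trace norm. The remainder in (10) contributes only $O(r^{3/2}\ell^{-2})$ to that norm. Thus $\mathcal V=\sum_{x\in S,\,y\notin S}\tilde P_{xy}^2+O(1)$. In (8) we have
$$2[{\rm Im}(\bar u_xu_y)]^2=|u_x|^2|u_y|^2-{\rm Re}(\bar u_x^2u_y^2).$$
The second term contributes $O(1)$ after summation by parts. The first gives a Riemann sum in $t$, with the result $\mathcal V=\pi^{-2}\ln r+O(1)$.

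*Step 4: the third hypothesis.* Let $z=e^{2\pi i\beta}$ with $\beta>0$ small. The constants in this step do not depend on $\beta$. Restrict $K$ to $[a,b]$, and put $\varphi_a=K^{-1}\delta_a$ and $\varphi_b=K^{-1}\delta_b$.

The kernel $|(i/j)^{1/4}-1|/|i-j|$ is bounded on $\ell^2(\mathbb N)$, by Schur's test with $j^{-1/2}$. So $P_{[a,b]}$ stays bounded under conjugation by $(1+x-a)^{1/4}$. For small $\beta$ the Neumann series then gives
$$
\sum_x(1+x-a)^{1/2}|\varphi_a(x)|^2\le4,\qquad\sum_x|\varphi_a(x)|\le Cr^{1/4}, \tag{11}
$$
and similarly for $\varphi_b$.

Shift the origin of $t$ so that $t_a-1=-T$ and $t_b+1=T$. Then $T\asymp r$. Put $\tau(t)=T-|t|$, and define
$$
\Pi f(t)=\frac{f(t)}2+\frac1{2\pi i}\,{\rm p.v.}\!\int\frac{f(t')\,dt'}{t-t'},\qquad w(\zeta)=\Big(\frac{\zeta-T}{\zeta+T}\Big)^\beta,
$$
where $w$ is cut along $[-T,T]$. For $q$ holomorphic with $|q|\le1$ in $|\zeta|<4T$, let
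$$
Y(\zeta)=\frac{w(\zeta)}{2\pi i}\oint_{|\zeta'|=3T}\frac{q(\zeta')\,d\zeta'}{w(\zeta')(\zeta'-\zeta)} .
$$
Set $f(t)=Y(t-i0)$ on $(-T,T)$ and $f=0$ elsewhere.

The function $Y-q$ continues analytically off the cut and vanishes at infinity, and $Y(t+i0)=zf(t)$. The Plemelj formula therefore gives $f-\gamma\Pi f=q$ on $(-T,T)$. Also $|f|+\tau|f'|\le C(T/\tau)^\beta$. For $q=1$ we have $Y=w$.

Apply (9) with $f_y=f(t_y)$ at a site $x\in[a,b]$. The bounds on $f$ show that the error term in (9), and the total variation in $y$ of $(f_y-f_x)/(t_y-t_x)$, are both $O(r^\beta\tau(t_x)^{-1/2})$. This variation bounds the sum containing $u_y^2$, by summation by parts. It also bounds the difference between the sum containing $|u_y|^2$ and the corresponding integral; the cells at $\pm T$ add only $O(r^\beta/\tau(t_x))$. Therefore
$$
K(uf)=uq+O(|\gamma|r^\beta\tau^{-1/2})-\gamma\,\mathcal E(uf). \tag{12}
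$$
The same holds for $\bar u$ after the reflection $t\to-t$.

Let $X$ be the supremum of $|\sum_x\varphi(x)u_x^\sigma q(t_x)|$ over $\varphi\in\{\varphi_a,\varphi_b\}$, over $\sigma$, and over all such $q$. We pair (12) with $\varphi_a$, using the symmetry of $K$. By (11), $\sum_x|\varphi_a(x)|\tau(t_x)^{-1/2}\le C$. The last term of (12) is controlled by (10) and $\sum_x|f(t_x)|\le Cr$. We obtain
$$
u_af(t_a)=\sum_x\varphi_a(x)u_xq(t_x)+O\big(|\gamma|(r^\beta+X)\big),
$$
together with the analogous formulas for $b$ and for $\bar u$. For small $\beta$ these imply $X\le Cr^\beta$.

Now take $q=1$ and put $\Phi_a^\pm=\sum_x\varphi_a(x)u_x^\pm$, with $\Phi_b^\pm$ defined likewise. Then
$$
|\Phi_a^+|,\,|\Phi_b^-|\ge cr^\beta,\qquad|\Phi_a^-|,\,|\Phi_b^+|\le C(|\gamma|r^\beta+r^{-\beta}).
$$

Finally we use $[t,K^{-1}]=\gamma K^{-1}[t,P]K^{-1}$, as in the theory of integrable kernels [23]. By (8) and (10),
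$$
\frac{t_a-t_b}{\gamma}(K^{-1})_{ab}=\frac{\Phi_a^+\Phi_b^--\Phi_a^-\Phi_b^+}{2\pi i}+O(\epsilon X^2)+O(r^{-1/4}\ln r).
$$
The first error comes from the holomorphic part of (10). The second is dominated by $\sum_{x,y}|\varphi_a(x)\varphi_b(y)|/(1+|x-y|)$. It follows from (11), because one of $x-a$, $b-y$ and $|x-y|$ is at least $r/3$.

Fix $\beta$ and $\epsilon$ small. For large $r$ the right side has modulus at least $cr^{2\beta}$. Since $M=1+O(\gamma)$, we have $(K^{-1})_{ab}=\gamma F_{ab}(1+O(\gamma))$. Thus $|F_{ab}(e^{2\pi i\beta})|\ge cr^{-1+2\beta}$, and Lemma 2(ii) applies with $\vartheta_0=2\pi\beta$. ∎

### B. The criterion holds in the trap

By (F2), null sets of values of $\mathcal N$ have null preimages in $\Sigma$. So almost every $E_0\in\Sigma$ satisfies (F3) together with
$$
{\rm dist}(k_0/\pi-n\alpha,\mathbb Z)\ge c(1+|n|)^{-2}\quad\text{for all }n. \tag{13}
$$
If $\mu\in\Sigma$ is such an energy, we take $E_0=\mu$. If $\mu\notin\Sigma$, we take any such $E_0<\mu$, which exists by (F2).

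Let $\mathsf T_E(\theta)$ be the transfer matrix of $h_0$, and let $\mathsf D(k)={\rm diag}(e^{ik},e^{-ik})$. Normalize the Bloch wave as in (6), and let $B_0(\theta)$ be the matrix formed from it and its conjugate. Then
$$
B_0(\theta+\alpha)^{-1}\mathsf T_E(\theta)B_0(\theta)=\mathsf D(k_0)\exp\Big[i(E-E_0)\begin{pmatrix}|U|^2&\bar U^2\\-U^2&-|U|^2\end{pmatrix}\Big].
$$
Put $n_*=C_1\ln R$ with $C_1$ large, and $k_1(E)=k_0+(E-E_0)\int|U|^2d\theta$.

The points $n\alpha$ with $|n|\le n_*$ are $c/n_*$-separated modulo 1. Hence there is a complex disc $\mathcal D$ of radius $c/n_*$, centered in $[E_0-2/n_*,E_0-1/n_*]$, on which $k_1/\pi$ stays at distance $c/n_*$ from all of them. On this disc $k_1$ satisfies (13) for all $|n|\le n_*$, with a smaller constant. For $|n|\le c\sqrt{n_*}$ this follows from (13) for $k_0$, and for larger $|n|$ from the choice of $\mathcal D$.

We now run the nonresonant iteration of Dinaburg and Sinai [24], with a fixed Fourier cutoff. At step $j$ the matrix is $\mathsf D(k_j)e^{G_j(\theta)}$, where $\|G_j\|\le\varepsilon_j$ on a strip of half-width $y_0(1+2^{-j})$ and $\varepsilon_0=O(1/n_*)$. Each step has three parts:

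1. Discard the modes $|n|>n_*$. This changes the matrix on the real axis by $O(\varepsilon_je^{-cn_*})$.
2. Absorb the mean of the diagonal of $G_j$ into $k_{j+1}$.
3. Remove the remaining part $G_j'$ by conjugating with $e^{Y_j}$, where $\mathsf D(k_j)^{-1}Y_j(\theta+\alpha)\mathsf D(k_j)-Y_j(\theta)=G_j'$.

The divisors in part 3 are at least $c(1+|n|)^{-2}$. Hence $\|Y_j\|\le C^{j+1}\varepsilon_j$ and $\varepsilon_{j+1}\le C^{j+1}\varepsilon_j^2$. It follows that $k_j-k_1=O(n_*^{-2})$ for $j\geq1$, so the bound on the divisors persists and the iteration converges.

Every step is holomorphic in $E\in\mathcal D$, and for real $E$ it preserves the conjugation symmetry. We obtain $B=B_0+O(1/n_*)$ and $k=k_1+O(n_*^{-2})$, with $k$ real for real $E$, such that for real $\theta$
$$
B(\theta+\alpha,E)^{-1}\mathsf T_E(\theta)B(\theta,E)=\mathsf D(k(E))+O(R^{-3}). \tag{14}
$$
On the concentric disc of half the radius, Cauchy's estimates give $\partial_EB=O(1)$, $\partial_Ek=O(1)$ and $\partial_E^2B=O(n_*)$.

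Let $\Lambda$ be the set of sites $x>x_0$ for which $E_x$ lies in the concentric disc of one quarter the radius. It is an interval of length $2\ell\asymp\ell_R$, in both cases $\mu\in\Sigma$ and $\mu\notin\Sigma$. On it the increments $E_{x+1}-E_x$ are monotone and $O(1/\ell n_*)$.

Define $\phi_x$ by $\phi_{x+1}-\phi_x=k(E_x)$. If $W$ is bounded and holomorphic on the strip times the half-radius disc, then for every subinterval $J\subset\Lambda$ and every sequence $v$,
$$
\Big|\sum_{x\in J}v_xW(\theta_x,E_x)e^{2i\phi_x}\Big|\le C\Big(\sup|v|+\sum|v_{x+1}-v_x|\Big). \tag{15}
$$
Indeed, the $n$th Fourier coefficient of $W(\cdot,E_x)$ has size and total variation $O(e^{-c|n|})$. For $|n|\le n_*$ we sum by parts, and the reciprocal of $e^{2ik(E_x)+2\pi in\alpha}-1$ has size and variation $O((1+|n|)^4)$. The modes $|n|>n_*$ contribute $O(\ell e^{-cn_*})\sup|v|$.

Write a solution of $hu=\mu u$ on $\Lambda$ as
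$$(u_x,u_{x-1})^T=B(\theta_x,E_x)\,(e^{i\phi_x}p_x,\ e^{-i\phi_x}q_x)^T,$$
with $(p,q)=(1,0)$ at the left end. By (14), the increments of $p$ and $q$ are $O(1/\ell n_*)$. More precisely,
$$
q_{x+1}-q_x=(E_{x+1}-E_x)\big(G_{21}e^{2i\phi_{x+1}}p_x+G_{22}q_x\big)+O(\ell^{-2}),
$$
where $G=-B^{-1}\partial_EB$ is evaluated at $(\theta_{x+1},E_x)$. Summing and using (15) gives $\sup|q|\le C/\ell+Cn_*^{-1}\sup|q|$, so $q=O(1/\ell)$.

Therefore $u_x=B_{11}(\theta_x,E_x)e^{i\phi_x}p_x+O(1/\ell)$. This is bounded, and by (15) so are the partial sums of $u_x^2$. The conserved quantity ${\rm Im}(\bar u_xu_{x+1})$ equals $\frac12+O(1/n_*)$. After rescaling, (6) holds with $A$ independent of $R$.

The Proposition gives the first statement of Theorem (b). Taking the matrix element of $\rho$ between the normalized indicator functions of the two blocks gives $\lambda_1\ge c\sqrt{\ell_R}$. This completes the proof of (b).

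## V. The Bose-glass regime

Let $V_I>2$, and let $S=(a,b)$ have $n=\lceil\ln^8R\rceil$ sites. Denote by $\varepsilon_j$ the eigenvalues of $h_S-\mu$. For $\omega>0$,
$$
\frac1n\sum_j\frac{\omega}{\varepsilon_j^2+\omega^2}=\int\frac{\omega\,d\mathcal N(E)}{(E-E_a)^2+\omega^2}+O\Big(\frac{\ln n}{n\omega^2}\Big). \tag{16}
$$
To see this, first replace $E_x$ by $E_a$ on $S$, and then replace the resolvent of the box by that of $h_0$. The two steps change the trace by $O(n^2/R\omega^2)$ and $O(\omega^{-2})$. The diagonal resolvent of $h_0$ is Lipschitz in the phase with constant $C\omega^{-2}$, so Koksma's inequality gives (16).

Put $\omega_2=\ln^{-3}R$. Integrating (16) from $\omega_2$ to infinity and using (F4), we find
$$\frac1n\sum_j\ln|\varepsilon_j-i\omega_2|\ge\ln(V_I/2)-o(1).$$
Since $|\varepsilon_j|\ge R^{-4}$, Eq. (16) and the Hölder bound in (F4) also give
$$
\sum_j\ln\frac{|\varepsilon_j-i\omega_2|}{|\varepsilon_j|}\le C\ln R\sum_j\frac{\omega_2^2}{\varepsilon_j^2+\omega_2^2}\le Cn\,\omega_2^{1/2}\ln R=o(n).
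$$
Hence $|\det(h_S-\mu-i\omega)|\ge e^{cn}$ for all real $\omega$.

Let $g'$ be the resolvent of $h$ restricted to $x>a$. For $x\le a$ and $y\ge b$, Cramer's rule gives $g_{xy}=g_{xa}\,g'_{by}/\det(h_S-\mu-i\omega)$. Therefore
$$\|\chi_{\le a}\,g\,\chi_{\ge b}\|\le\frac{e^{-cn}}{\omega^2+R^{-8}}.$$
By (1) and Lemma 4, $\rho_{xy}\le CR^4e^{-cn}$ whenever $|x-y|>n$. The row sums of $\rho$ are then at most $Cn$, which proves Theorem (c).

## VI. Summary

For typical parameters, we have proved that the growth exponent of $\lambda_1$ in a harmonic trap drops from $\frac12$ for $V_I<2$ to $0$ for $V_I>2$. This establishes the ground-state transition inferred numerically in [9].

The phase below the transition is not a single quasi-condensate. Its coherence length is of order $R/\sqrt{\ln R}$ when the center of the trap is compressible, and $R/\ln R$ when the center lies on a plateau. The occupation $\lambda_1$ falls below $\sqrt N$ by the factor $(\ln N)^{1/4}$ or $(\ln N)^{1/2}$, respectively. The trap is essential to this effect: without it, a Bloch wave obeying (13) satisfies (6) on the whole chain, and the Proposition gives $\lambda_1\ge c\sqrt N$.

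We have not removed the factor $(\ln\ln N)^{1/2}$ between the two bounds, or the exceptional sets of chemical potentials. The critical point $V_I=2$ and the expansion after release from the trap are not treated here.
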